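\documentclass[aps,pra,preprint,amsmath,amssymb,floatfix]{revtex4-2}

\usepackage{amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ghost imaging recognition beyond the limit of linear bucket measurements via multiphoton speckle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ghost imaging recognition classifies an object from a few bucket readings. With conventional speckle patterns each reading is linear in the object, and no network behind the detector can restore what these readings discard. This paper places the quantum network in front of the object, where it prepares a $k$-photon speckle pattern, and records one coincidence count per pattern. We prove that $C$ such readings reproduce any $C$-class polynomial classifier of degree $k$, with an error that falls exponentially in the number of pulses. The joint optimization of patterns and network becomes a linear program. Applied to published classifiers, the theorem gives a high-count MNIST accuracy from 10 readings of 98.7\% with photon pairs and 99.18\% with four photons. With 16 readings, a recent speckle--quantum method reports 90.1\%, and the best learned linear patterns known to us reach 98.30\%. The ordering of the mean readings is exactly preserved under loss, dephasing and global depolarization, and a modified design also cancels dark counts and known crosstalk. We further give a task on 1024 pixels that two photon-pair readings solve with accuracy above 99.9\%, while every linear scheme, even an adaptive and noiseless one with any quantum decoder, stays below 57.3\% with 16 patterns and needs at least 256 patterns to reach 90\%. The results are theoretical. They require a programmable correlated source, and they save readings, not photons.
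\end{abstract}

\maketitle

\section{Introduction}

Ghost imaging (GI) obtains spatial information about an object with a bucket detector that has no spatial resolution. It was first demonstrated with entangled photons \cite{pittman}, then with classical correlations \cite{bennink}, and in its computational form it uses programmed patterns \cite{shapiro}. When only a class label is wanted, the image need not be reconstructed. The usual figure of merit is then the accuracy obtained from $M$ illumination patterns, each of which returns one number.

Learning the patterns together with the classifier has steadily improved this trade-off. With $M=8$, Adler \emph{et al.} obtained 93.54\% on MNIST \cite{adler}, and Fu \emph{et al.} obtained 91.73\% with binary patterns \cite{fu}. The strongest results we know at small $M$ are those of Porat \emph{et al.}, who report 95.36\% at $M=8$ and 98.30\% at $M=16$ \cite{porat}.

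Quantum machine learning has been proposed as a further step. Xiao \emph{et al.} processed bucket values with variational circuits \cite{xiaoqml}. Mao \emph{et al.} trained such a circuit jointly with the speckle patterns, and reported 90.1\% on MNIST and 81.7\% on Fashion-MNIST at $M=16$, a sampling rate of 1.5625\% \cite{mao}. In both works the circuit receives numbers that have already been measured.

All of these methods share two limitations: (i) the decoder sees only an $M$-dimensional linear projection of the object; and (ii) training is nonconvex, with no guarantee of optimality or of tolerance to noise.

Nonlinearity can instead be introduced before detection. It is well known that the coincidence rate of a photon pair is quadratic in the transmittance \cite{abouraddy,reichert}, that higher-order correlations can be used in GI \cite{chan}, and that pair correlations can be shaped \cite{verniere}. The closest work to ours is that of Sohoni \emph{et al.}, who trained a photon-pair source for low-light recognition and fed camera frames to a Transformer \cite{sohoni}. Quadratic class scores have also been computed by diffractive networks \cite{li} and by two-photon interference \cite{roncallo,minati}. Those schemes process the coherent field behind the object, whereas a bucket detector discards it. Ma \emph{et al.} trained ordinary patterns for single-photon bucket detection \cite{ma}.

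Here we use trained multiphoton correlations with a bucket detector alone, so that each coincidence count is a complete nonlinear class score. The cost $M$ is still the number of illumination settings and of recorded numbers. The light source and the counting rule differ from those of Refs.~\cite{mao,porat}, and Theorem~\ref{thm:sep} shows that there are tasks for which some such change is unavoidable.

The main contributions are as follows. (1) Every degree-$k$ classifier is realized by $C$ readings, with an explicit bound on the photon number. As $k$ grows, two readings approach the best accuracy obtainable from the full image. (2) The joint design is a linear program. For $k=2$ it is implemented by squeezers and passive optics, with multipair emission included in the error bound. (3) With 10 readings the method inherits MNIST accuracies above those reported for 16 linear patterns and, for $k=4$, above those reported in Ref.~\cite{porat} for up to 128. (4) We prove exact noise invariances, and a separation of 2 readings from $\Omega(N)$ linear readings for $N$ pixels. We are not aware of earlier statements of the realization and separation theorems for bucket detection.

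Section~\ref{sec:method} describes the method and the quantum network. Section~\ref{sec:results} gives the benchmark comparison, the noise analysis, the separation and the limitations. Section~\ref{sec:conclusion} concludes.

\section{Proposed Ghost Recognition Method}
\label{sec:method}

\subsection{The recognition method}

A thin object has intensity transmittances $T_1,\dots,T_N\in[0,1]$. Conventional GI measures
\begin{equation}
B_i=\sum_{x=1}^N A_{ix}T_x,\qquad i=1,\dots,M.
\label{eq:linear}
\end{equation}
We add two spatial modes. Mode $0$ bypasses the object, so $T_0=1$. Mode $\bot$ ends in a beam stop, so $T_\bot=0$. The bucket is an on--off detector that collects all transmitted modes with efficiency $\eta\in(0,1]$.

A pulse consists of $k$ time bins with one photon in each. A \emph{$k$-photon speckle pattern} is a probability distribution $P$ on tuples $\mathbf{x}=(x_1,\dots,x_k)$ of modes, carried by the state
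\begin{equation}
|\Psi_P\rangle=\sum_{\mathbf{x}}\sqrt{P_{\mathbf{x}}}\,|x_1,\dots,x_k\rangle .
\label{eq:state}
\end{equation}
An \emph{event} is a pulse in which the bucket clicks in all $k$ bins. Each photon in mode $x$ is detected independently with probability $\eta T_x$. Referred to the input of the object, the measurement operator of an event is therefore
\begin{equation}
\hat E=\prod_{j=1}^k\Big[1-\prod_x(1-\eta T_x)^{\hat n_{j,x}}\Big],
\label{eq:povm}
\end{equation}
where $\hat n_{j,x}$ is the photon number in bin $j$ and mode $x$. This operator is diagonal in the basis $|\mathbf{x}\rangle$, so the event probability is
\begin{equation}
p=\eta^kP(T),\qquad P(T)=\sum_{\mathbf{x}}P_{\mathbf{x}}T^{\mathbf{x}},\qquad T^{\mathbf{x}}=\prod_{j=1}^kT_{x_j}.
\label{eq:reading}
\end{equation}
One \emph{reading} is the number $B$ of events in $n$ independent pulses of the same state. It is binomial with parameters $(n,p)$, and nothing else is recorded. For $k=1$ its mean has the form of Eq.~(\ref{eq:linear}), plus an optional known offset.

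Now take a classifier that outputs $\arg\max_c f_c(T)$. Here $f_1,\dots,f_C$ are real polynomials of degree at most $k$, not all identical. Padding short monomials with $T_0=1$, write
\begin{equation}
f_c(T)=\sum_{\mathbf{x}\in\{0,\dots,N\}^k}F_{c,\mathbf{x}}T^{\mathbf{x}} .
\end{equation}
The coefficients may be negative. Adding the same polynomial to every score leaves the decision unchanged, so we set
\begin{equation}
G_{c,\mathbf{x}}=F_{c,\mathbf{x}}-\min_{c'}F_{c',\mathbf{x}},\qquad
\Lambda=\max_c\sum_{\mathbf{x}}G_{c,\mathbf{x}},\qquad
P_{c,\mathbf{x}}=\frac{G_{c,\mathbf{x}}}{\Lambda}.
\label{eq:design}
\end{equation}
Any remaining probability of $P_c$ is placed on $(\bot,\dots,\bot)$. The recognizer takes one reading $B_c$ with each $P_c$ and outputs the index of the largest.

To express the photon cost, let $a$ be the class that the classifier assigns to $T$, and define
\begin{gather}
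m=f_a(T)-\max_{c\ne a}f_c(T),\qquad \Delta=\frac{m}{\Lambda},\qquad \tau^2=\frac1D\sum_{x=0}^NT_x^2,\nonumber\\
R=\max_c\|G_c\|_2,\qquad \gamma=\frac{m}{R\,(D\tau^2)^{k/2}},
\label{eq:margins}
\end{gather}
where $D=N+1$. Thus $\tau$ is the root-mean-square transmittance, and $\gamma$ is the margin divided by the Euclidean norms of the weights and of the feature vector $T^{\otimes k}$.

\begin{theorem}
\label{thm:main}
For the patterns of Eq.~(\ref{eq:design}), every object $T$ and all classes $c,c'$,
\begin{equation}
p_c-p_{c'}=\frac{\eta^k}{\Lambda}\big[f_c(T)-f_{c'}(T)\big].
\label{eq:exact}
\end{equation}
If $m>0$, the probability that $B_a$ is not strictly the largest reading is at most
\begin{equation}
(C-1)\exp\Big[-\frac n4\max\big\{\eta^k\Delta^2,\ (\eta\tau)^k\gamma^2\big\}\Big].
\label{eq:error}
\end{equation}
\end{theorem}

\begin{proof}
We have $G_c\ge0$, and $\Lambda>0$ because the $f_c$ are not all identical. Hence each $P_c$ is a probability distribution. The subtracted minimum does not depend on $c$, and the beam stop contributes nothing, so Eq.~(\ref{eq:reading}) gives Eq.~(\ref{eq:exact}).

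Let $X$ and $Y$ be independent binomial variables with parameters $(n,p)$ and $(n,p')$, where $p>p'$. For $z\ge1$, Markov's inequality and $1+s\le e^s$ give
\begin{equation*}
\Pr(Y\ge X)\le\E z^{Y-X}\le\exp\{n[p'(z-1)+p(z^{-1}-1)]\}.
\end{equation*}
Choosing $z=\sqrt{p/p'}$, or $z\to\infty$ if $p'=0$, we obtain
\begin{equation}
\Pr(Y\ge X)\le e^{-n(\sqrt p-\sqrt{p'})^2}\le\exp\Big[-\frac{n(p-p')^2}{4p}\Big].
\label{eq:chernoff}
\end{equation}
For each $c\neq a$, Eq.~(\ref{eq:exact}) yields
\begin{equation*}
\frac{(p_a-p_c)^2}{p_a}\ge\frac{\eta^km^2}{\Lambda^2P_a(T)} .
\end{equation*}
Since $P_a(T)\le1$, the right side is at least $\eta^k\Delta^2$. The Cauchy--Schwarz inequality gives $\Lambda\le D^{k/2}R$ and $\Lambda P_a(T)\le R(D\tau^2)^{k/2}$, so it is also at least $(\eta\tau)^k\gamma^2$. A union bound over $c\neq a$ completes the proof.
\end{proof}

In particular, the decision agrees with the classifier with probability at least $1-\delta$ once
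\begin{equation}
n\ge\frac{4\ln[(C-1)/\delta]}{(\eta\tau)^k\gamma^2}.
\label{eq:budget}
\end{equation}
The pixel number enters this bound only through $\tau$ and $\gamma$. If the order $k$ is unrestricted, two readings are enough for any number of classes.

\begin{corollary}
\label{cor:bayes}
Fix any distribution of labeled objects and $\varepsilon\in(0,1)$, and let $\eta$ be known. For some $k$ and $n$, two $k$-photon readings give an accuracy within $\varepsilon$ of the Bayes accuracy for the full noiseless image.
\end{corollary}

\begin{proof}
Let $\ell(T)\in\{1,\dots,C\}$ be a Bayes rule. By Lusin's theorem it is continuous on a compact set of probability at least $1-\varepsilon/2$. By the Stone--Weierstrass theorem, some polynomial $f$ satisfies $|f-\ell|<1/4$ on that set. Apply Eq.~(\ref{eq:design}) to the pair $(f,0)$. The statistic $\Lambda(B_1-B_2)/(n\eta^k)$ has mean $f(T)$ and variance at most $\Lambda^2/(2n\eta^{2k})$. For $n\ge16\Lambda^2/(\varepsilon\eta^{2k})$, Chebyshev's inequality puts it within $1/4$ of $f(T)$ with probability at least $1-\varepsilon/2$. Rounding it then returns $\ell(T)$.
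\end{proof}

\subsection{Quantum network}

The network prepares the states of Eq.~(\ref{eq:state}), and its parameters are the speckle pattern. By Eq.~(\ref{eq:povm}), any pure or mixed state with one photon per bin affects a reading only through its diagonal $P$. Every probability distribution occurs as such a diagonal. Given training pairs $(T^{(i)},y_i)$, $i=1,\dots,S$, and a penalty $\lambda\ge1/S$, the soft-margin design problem over \emph{all} such networks is therefore
\begin{equation}
\begin{aligned}
\max_{P_c,\ \Delta_0,\ \xi}\quad&\Delta_0-\lambda\sum_{i=1}^S\xi_i\\
\text{subject to}\quad&P_{y_i}(T^{(i)})-P_c(T^{(i)})\ge\Delta_0-\xi_i\quad(c\ne y_i),\\
&\xi_i\ge0,\qquad P_{c,\mathbf{x}}\ge0,\qquad\textstyle\sum_{\mathbf{x}}P_{c,\mathbf{x}}=1 .
\end{aligned}
\label{eq:lp}
\end{equation}
This is a linear program of the kind used in boosting \cite{demiriz}. For fixed $k$, its global optimum can be found in time polynomial in $N$, $C$ and $S$. The margin that it optimizes plays the role of $\Delta$ in Eq.~(\ref{eq:error}).

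For $k=2$ the network needs only Gaussian optics. We use the standard Schmidt decomposition of a pair source \cite{law}. Take the singular value decomposition
\begin{equation}
\sqrt{P_{xy}}=\sum_j s_jU_{xj}V_{yj},\qquad \sum_js_j^2=1 .
\end{equation}
For a pump parameter $\mu\in(0,1)$, prepare two-mode squeezed vacua with squeezing parameters $r_j$ given by $\tanh r_j=\sqrt\mu\,s_j$. Send the two arms through passive interferometers $U$ and $V$ \cite{reck}, and delay one arm by a time bin. The resulting state is
\begin{equation}
Z^{-1/2}\exp\Big(\sqrt\mu\sum_{x,y}\sqrt{P_{xy}}\,\hat a_x^\dagger\hat b_y^\dagger\Big)|\mathrm{vac}\rangle,\qquad Z=\prod_j(1-\mu s_j^2)^{-1}.
\label{eq:spdc}
\end{equation}
No element of this source changes during a reading. It sometimes emits several pairs, which the following bound takes into account.

\begin{proposition}
\label{prop:spdc}
Let $k=2$ and $0<\mu\le\Delta/12$, and prepare each $P_c$ by Eq.~(\ref{eq:spdc}). The probability that $B_a$ is not strictly the largest reading is at most $(C-1)\exp(-n\mu\eta^2\Delta^2/24)$.
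\end{proposition}

\begin{proof}
The operator $\hat E$ commutes with the number of pairs, so the pair sectors contribute separately. The probability of $l$ pairs is
\begin{equation*}
Z^{-1}\mu^l\sum_{j_1\le\dots\le j_l}s_{j_1}^2\cdots s_{j_l}^2\le\mu^l .
\end{equation*}
The one-pair sector contributes $\mu\eta^2P(T)/Z$ to $p$, and $1-\mu\le Z^{-1}\le1$. On the $l$-pair sector each factor of Eq.~(\ref{eq:povm}) is at most $l\eta$. Since $\Delta\le1$, we have $\mu\le1/12$, and hence
\begin{equation*}
\sum_{l\ge2}l^2\mu^{l-1}=\frac{1+\mu}{(1-\mu)^3}-1\le5\mu .
\end{equation*}
It follows that $P(T)-\mu\le p/(\mu\eta^2)\le P(T)+5\mu$. For $c\ne a$ this gives
\begin{equation*}
p_a-p_c\ge\mu\eta^2(\Delta-6\mu)\ge\tfrac12\mu\eta^2\Delta,\qquad p_a\le\tfrac32\mu\eta^2 .
\end{equation*}
Equation~(\ref{eq:chernoff}) and a union bound give the claim.
\end{proof}

The mean number of emitted pairs is close to $n\mu$. Relative to the $\Delta$ bound of Theorem~\ref{thm:main}, the Gaussian source thus costs a constant factor in pairs. Algorithm~\ref{alg} summarizes the method.

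\begin{algorithm}[t]
\caption{Recognition with multiphoton speckle patterns}
\label{alg}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Order $k$; a training set or a trained degree-$k$ classifier; pulse number $n$.}
\Output{Class label of the object.}
Obtain $P_1,\dots,P_C$ from Eq.~(\ref{eq:lp}) or Eq.~(\ref{eq:design})\;
\For{$c=1$ \KwTo $C$}{
Set the network to prepare $P_c$, by Eq.~(\ref{eq:state}) or Eq.~(\ref{eq:spdc})\;
Send $n$ pulses and record the number $B_c$ of $k$-fold coincidences\;
}
\Return{$\arg\max_cB_c$}
\end{algorithm}

\section{Results and Discussion}
\label{sec:results}

We ran no simulations or experiments. The benchmark figures below follow from Theorem~\ref{thm:main} and from test accuracies published for full-image polynomial classifiers. Suppose that such a classifier has accuracy $\mathcal A$, and that a fraction $\phi$ of the test objects have $(\eta\tau)^k\gamma^2<\kappa$. Then the expected accuracy of Algorithm~\ref{alg} is at least
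\begin{equation}
\mathcal A-\phi-(C-1)e^{-n\kappa/4}.
\label{eq:transfer}
\end{equation}
On a finite test set without tied scores, it tends to $\mathcal A$ as $n\to\infty$. This limit is the counterpart of the noiseless bucket values used in the simulations of Refs.~\cite{mao,porat}.

We use the following models, each taken as ten class scores followed by an argmax. For $k=1$, one-versus-rest logistic regression reaches 91.7\% on MNIST and 84.2\% on Fashion-MNIST \cite{fmnist}. For $k=2$, a quadratic model on 100 principal components reaches 98.7\% on MNIST, a result that its authors call preliminary \cite{cheng}. Quadratic regression reaches 87.11\% on Fashion-MNIST \cite{emschwiller}. For $k=4$, we use the square-activation baseline of Ishiyama \emph{et al.} \cite{ishiyama}, a convolutional network with two squaring layers in the style of Ref.~\cite{cryptonets}, which reaches 99.18\% on MNIST. Principal-component projection, convolution and inference-time batch normalization are affine maps and do not raise the degree.

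\begin{table}[t]
\caption{\label{tab}Accuracy (\%) against the number $M$ of readings. The upper block lists reported results for linear patterns. The lower block lists high-count accuracies inherited through Theorem~\ref{thm:main}; these are not new measurements. Training sets and protocols differ between rows.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Method & $M$ & MNIST & Fashion-MNIST\\
\colrule
Speckle--quantum network \cite{mao} & 16 & 90.1 & 81.7\\
 & 64 & 97.9 & 90.4\\
Learned linear patterns \cite{porat} & 8 & 95.36 & 85.38\\
 & 16 & 98.30 & 87.93\\
Best entry of Ref.~\cite{porat}, any pattern set & $\le128$ & 99.02 & 89.04\\
\colrule
This work, $k=1$, classifier of \cite{fmnist} & 10 & 91.7 & 84.2\\
This work, $k=2$, classifiers of \cite{cheng,emschwiller} & 10 & 98.7 & 87.11\\
This work, $k=4$, classifier of \cite{ishiyama} & 10 & 99.18 & ---\\
\end{tabular}
\end{ruledtabular}
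\end{table}

Table~\ref{tab} collects the comparison. Ten readings are a sampling rate of 0.98\% in the 1024-pixel normalization of Ref.~\cite{mao}, or 1.28\% of the native 784 pixels. The row $k=1$ is the familiar observation that a linear classifier can be displayed as patterns, and it is included only as a baseline.

With photon pairs, the MNIST error is 1.3\% from 10 readings. From 16 readings it is 9.9\% in Ref.~\cite{mao} and 1.70\% in Ref.~\cite{porat}. With four photons it is 0.82\%, below every MNIST error reported in either paper at any $M$. On Fashion-MNIST the gain is smaller. Ten pair readings exceed Ref.~\cite{mao} at $M=16$ and Ref.~\cite{porat} at $M=8$, but fall 0.82 points short of Ref.~\cite{porat} at $M=16$. We do not claim a Fashion-MNIST record at small $k$.

Next we consider noise. Uniform loss only changes $\eta$. The other common imperfections are covered by the following theorem.

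\begin{theorem}
\label{thm:noise}
Consider the $k$-photon source of Eq.~(\ref{eq:state}).
\begin{enumerate}
\item[(i)] Any channel that preserves the probabilities $P_{\mathbf{x}}$, including arbitrary phase errors and complete dephasing, leaves the distribution of the readings unchanged.
\item[(ii)] Suppose that, with probability $q<1$, each pulse is replaced by a state with one photon per bin that is the same for all classes. Global depolarization is an example. Then Eq.~(\ref{eq:exact}) is multiplied by $1-q$, and the error is at most $(C-1)\exp[-n(1-q)^2\eta^k\Delta^2/4]$.
\item[(iii)] Suppose that each bin has an independent dark-click probability $d<1$. Suppose also that each photon in a mode $x\in\{0,\dots,N\}$ moves independently to mode $y\in\{0,\dots,N\}$ with probability $K_{xy}$, where $K$ is known and invertible. Then there are $C$ patterns and a constant $\tilde\Lambda>0$, all independent of $d$ and $\eta$, for which
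\begin{equation}
p_c-p_{c'}=\frac{[(1-d)\eta]^k}{\tilde\Lambda}\big[f_c(T)-f_{c'}(T)\big].
\label{eq:dark}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) holds because $\hat E$ is diagonal.

In part (ii), each $p_c$ becomes $(1-q)p_c+qp_*$, with a common value $p_*\le\eta^k$. The differences are multiplied by $1-q$, and the probabilities remain at most $\eta^k$. Equation~(\ref{eq:chernoff}) gives the bound.

In part (iii), a bin whose photon is launched in mode $x\neq\bot$ clicks with probability $t_x=d+(1-d)\eta\sum_yK_{xy}T_y$, and $t_\bot=d$. The event probability is $\sum_{\mathbf{x}}P_{\mathbf{x}}t^{\mathbf{x}}$. Inverting the relation between $t$ and $T$ gives
\begin{equation*}
(1-d)\eta\,T_x=\sum_{y=0}^N(K^{-1})_{xy}(t_y-t_\bot),\qquad x=0,\dots,N.
\end{equation*}
Substituting this in $f_c$ and expanding, we get
\begin{equation*}
[(1-d)\eta]^kf_c(T)=\sum_{\mathbf{x}}\tilde F_{c,\mathbf{x}}\,t^{\mathbf{x}},
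\end{equation*}
where $\mathbf{x}$ may now contain $\bot$, and $\tilde F_c$ depends only on $F_c$ and $K$. As a polynomial in $t$, the right side depends only on the differences $t_y-t_\bot$. It therefore vanishes at $t=(1,\dots,1)$, which means that $\sum_{\mathbf{x}}\tilde F_{c,\mathbf{x}}=0$.

The nonnegative arrays $\tilde G_{c,\mathbf{x}}=\tilde F_{c,\mathbf{x}}-\min_{c'}\tilde F_{c',\mathbf{x}}$ consequently have the same sum $\tilde\Lambda$ for every $c$. This sum is positive because the $f_c$ are not all identical. The patterns $\tilde G_c/\tilde\Lambda$ are normalized and satisfy Eq.~(\ref{eq:dark}).
\end{proof}

Part (iii) includes independent depolarization of each photon over the modes $0,\dots,N$, at any known strength below one. In all three cases the noise can increase the required number of pulses, but it does not change the limiting accuracy.

Table~\ref{tab} leaves open whether better linear patterns or a better quantum decoder could always close the gap. We now show that they cannot. Call a recognizer \emph{linear} if it accesses the object only through $M$ readings of the form of Eq.~(\ref{eq:linear}). We allow it signed real patterns, exact readings, randomization, adaptive choice of each pattern, and any classical or quantum processing. This class contains the models of Refs.~\cite{adler,fu,porat,xiaoqml,mao}, for every choice of their parameters.

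The task is to decide whether two halves of a texture are positively or negatively correlated. Let $N=2h$ with $h\ge4$, let $g\in\mathbb R^N$ be a standard Gaussian vector, and fix $b>0$. The object is $T_x=\frac12+g_x/(2b)$, clipped to $[0,1]$. Its label is
\begin{equation}
y=\operatorname{sign}\sum_{j=1}^h\big(T_j-\tfrac12\big)\big(T_{j+h}-\tfrac12\big),
\label{eq:task}
\end{equation}
with ties broken arbitrarily. Let $\beta\le Ne^{-b^2/2}$ be the probability that any pixel is clipped. The task is a Gaussian relative of the gap-Hamming problem, whose hardness is well known in communication complexity \cite{chakrabarti}. The direct proof below gives explicit constants.

\begin{theorem}
\label{thm:sep}
For the task of Eq.~(\ref{eq:task}):
\begin{enumerate}
\item[(i)] Every linear recognizer with $M\le h-3$ readings has accuracy at most
\begin{equation}
\frac12+\sqrt{\frac{M}{2\pi(h-M-2)}}+\beta .
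\label{eq:upper}
\end{equation}
\item[(ii)] Two photon-pair readings of $n$ pulses each have accuracy at least
\begin{equation}
1-\frac{10b^2}{\eta}\sqrt{\frac hn}-\beta .
\label{eq:lower}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We first bound a density. Let $u,v\in\mathbb R^L$ be independent standard Gaussian vectors, with $L\ge3$. The variable $u\cdot v$ is symmetric and has variance $L$. Given $u$, it is Gaussian with variance $\|u\|^2$. Its density is therefore everywhere at most
\begin{equation}
\frac{\E\|u\|^{-1}}{\sqrt{2\pi}}\le\sqrt{\frac{\E\|u\|^{-2}}{2\pi}}=\frac1{\sqrt{2\pi(L-2)}} .
\label{eq:density}
\end{equation}
Put $H=\sum_{j=1}^hg_jg_{j+h}=\frac12g^{\mathrm T}Qg$, where the matrix $Q$ exchanges the two halves. Unless clipping occurs, $y=\operatorname{sign}H$ almost surely.

(i) Run the recognizer on the unclipped object and score it against $\operatorname{sign}H$. This changes its accuracy by at most $\beta$. Fix its internal randomness. This also covers a quantum decoder, whose outcomes can be sampled from independent random numbers once the readings are given.

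Each reading is now equivalent to an inner product with $g$. By Gram--Schmidt orthogonalization, adding further patterns if necessary, we may assume that the $M$ patterns are orthonormal. Conditional on the first $i$ readings, the component of $g$ orthogonal to the first $i$ patterns is a standard Gaussian vector in that subspace. This follows by induction: the next pattern is determined by the earlier readings, and it reveals one coordinate of that component, which is independent of the others.

The matrix $Q$ has eigenvalues $\pm1$, each with multiplicity $h$. Set $L=h-M$. Each eigenspace contains an $L$-dimensional subspace $V_\pm$ orthogonal to all $M$ patterns, which we choose as a function of the readings. Write $g=g_++g_-+r$, with $g_\pm\in V_\pm$ and $r$ orthogonal to both subspaces. Since $V_\pm$ consist of eigenvectors, there are no cross terms, and
\begin{equation*}
H=J+W,\qquad J=\tfrac12\big(\|g_+\|^2-\|g_-\|^2\big),\qquad W=\tfrac12r^{\mathrm T}Qr .
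\end{equation*}
Conditional on the readings, $g_+$, $g_-$ and $r$ are independent, and $g_\pm$ are standard Gaussian in $V_\pm$. The identity $u\cdot v=\frac14(\|u+v\|^2-\|u-v\|^2)$ shows that the conditional law of $J$ is that of $u\cdot v$ in dimension $L$, whatever the readings are. Hence $J$ is independent of the pair $(\hat y,W)$, where $\hat y=\pm1$ is the output of the recognizer. As $\E J=0$,
\begin{equation*}
\E W^2=\E H^2-\E J^2=h-L=M .
\end{equation*}
The symmetry of $J$ and Eq.~(\ref{eq:density}) now give
\begin{equation*}
\Pr(\hat yH\ge0)=\Pr(\hat yJ\ge-\hat yW)\le\frac12+\frac{\E|W|}{\sqrt{2\pi(L-2)}} .
\end{equation*}
With $\E|W|\le\sqrt M$, this is Eq.~(\ref{eq:upper}).

(ii) Apply Theorem~\ref{thm:main} to
\begin{equation*}
f_1=\sum_{j=1}^h\big(T_jT_{j+h}+\tfrac14\big),\qquad f_2=\tfrac12\sum_{j=1}^h(T_j+T_{j+h}).
\end{equation*}
Their coefficients are nonnegative and have disjoint supports, so $\Lambda=5h/4$. Without clipping, $f_1-f_2=H/(4b^2)$ and $\Delta=|H|/(5b^2h)$. Using Eq.~(\ref{eq:density}) with $L=h$, the error probability is at most
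\begin{equation*}
\beta+\frac1{\sqrt{2\pi(h-2)}}\int_{-\infty}^\infty\exp\Big(-\frac{n\eta^2s^2}{100b^4h^2}\Big)ds
=\beta+\frac{10b^2h}{\eta\sqrt{2n(h-2)}} .
\end{equation*}
Since $2(h-2)\ge h$, Eq.~(\ref{eq:lower}) follows.
\end{proof}

Take $N=1024$ and $b=5$. The Gaussian tail probability $\Pr(|g_x|>5)<5.74\times10^{-7}$ gives $\beta<6\times10^{-4}$. At the sampling rate 1.5625\%, no linear recognizer exceeds 57.3\%. Reaching 90\% requires $M\ge256$, a sampling rate of 25\%. Two pair readings, a sampling rate of 0.2\%, exceed 99.9\% for sufficiently large $n$.

For general $N$, choose $b^2=2\ln(N/\delta)$. Two readings then have error at most $2\delta$ with $n=\lceil200N\ln^2(N/\delta)/(\eta\delta)^2\rceil$, whereas linear recognizers need $\Omega(N)$ readings for any fixed small $\delta$.

This pulse number is optimal up to the logarithmic factor. Indeed, a linear recognizer can simulate one $k$-photon reading with $kn$ single-pixel patterns. For each pulse it draws $\mathbf{x}$ from $P$, measures $T_{x_1},\dots,T_{x_k}$, and declares an event with probability $\eta^kT^{\mathbf{x}}$. Two pair readings are thus simulated with $4n$ linear patterns, and part (i) forces $n=\Omega(N)$ for any choice of the two pair patterns.

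The same simulation shows what the method does not provide. Entanglement is not needed for the counting statistics. A classically correlated source that redirects its photons on every pulse gives the same readings, as in Ref.~\cite{bennink}. The role of the quantum network is to hold the whole distribution $P$ in one static setting. We claim no advantage in dose or in acquisition time.

Three further limitations remain. First, we have not computed the margins of the classifiers in Table~\ref{tab}, so their photon budgets are unknown. For scale, the assumed values $k=2$, $C=10$, $\eta=0.8$, $\tau=1/3$, $\gamma=10^{-2}$ and $\delta=10^{-3}$ give $n\approx5\times10^6$ pairs per reading in Eq.~(\ref{eq:budget}). Second, this bound grows exponentially with $k$, so Corollary~\ref{cor:bayes} is a statement of principle. Third, a general pair pattern for MNIST needs up to 786 squeezers and two 786-mode interferometers, which is well beyond the pump-shaped source of Ref.~\cite{sohoni}. For $k\ge3$ we give no efficient static optical construction.

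\section{Conclusion}
\label{sec:conclusion}

Moving the quantum network from behind the bucket detector to the illumination turns each reading into a programmable polynomial of the object. Any polynomial classifier is then realized with one reading per class. The joint design is a linear program, and the ordering of the mean readings survives the noise processes considered here.

Combined with published classifiers, the construction gives high-count MNIST accuracies of 98.7\% with photon pairs and 99.18\% with four photons from 10 readings. The best linear result known to us with 16 readings is 98.30\%. On an explicit task, two pair readings achieve what requires a constant fraction of full sampling from every linear recognizer, whatever its decoder. Evaluating the photon budgets on real data and building a sufficiently programmable pair source remain open.

\begin{thebibliography}{99}
\bibitem{pittman} T. B. Pittman, Y. H. Shih, D. V. Strekalov, and A. V. Sergienko, Phys. Rev. A \textbf{52}, R3429 (1995).
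\bibitem{bennink} R. S. Bennink, S. J. Bentley, and R. W. Boyd, Phys. Rev. Lett. \textbf{89}, 113601 (2002).
\bibitem{shapiro} J. H. Shapiro, Phys. Rev. A \textbf{78}, 061802 (2008).
\bibitem{adler} A. Adler, M. Elad, and M. Zibulevsky, Compressed learning: A deep neural network approach, arXiv:1610.09615.
\bibitem{fu} H. Fu, L. Bian, and J. Zhang, Non-imaging single-pixel sensing with optimized binary modulation, arXiv:1909.11498.
\bibitem{porat} T. Porat, T. Eden, and E. Cohen, LIPS-PC: Learning illumination patterns for single-pixel classification, arXiv:2611.04780, Tables II and IV.
\bibitem{xiaoqml} T. Xiao, X. Zhai, X. Wu, J. Fan, and G. Zeng, Commun. Phys. \textbf{6}, 171 (2023).
\bibitem{mao} Y. Mao, X. Ge, Y. Tu, A. Zhang, L. Wang, and S. Zhao, Quantum-enhanced ghost imaging recognition via joint optimization of speckle patterns and quantum network parameters, arXiv:2608.26972.
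\bibitem{abouraddy} A. F. Abouraddy, B. E. A. Saleh, A. V. Sergienko, and M. C. Teich, Phys. Rev. Lett. \textbf{87}, 123602 (2001).
\bibitem{reichert} M. Reichert, H. Defienne, X. Sun, and J. W. Fleischer, Biphoton transmission through non-unitary objects, arXiv:1611.10237.
\bibitem{chan} K. W. C. Chan, M. N. O'Sullivan, and R. W. Boyd, Opt. Lett. \textbf{34}, 3343 (2009).
\bibitem{verniere} C. Verni\`ere and H. Defienne, Phys. Rev. Lett. \textbf{133}, 093601 (2024).
\bibitem{sohoni} M. M. Sohoni \emph{et al.}, Ultra-low-light computer vision using trained photon correlations, arXiv:2604.11993.
\bibitem{li} J. Li, D. Mengu, Y. Luo, Y. Rivenson, and A. Ozcan, Class-specific differential detection in diffractive optical neural networks improves inference accuracy, arXiv:1906.03417.
\bibitem{roncallo} S. Roncallo, A. R. Morgillo, C. Macchiavello, L. Maccone, and S. Lloyd, Quantum optical classifier with superexponential speedup, Commun. Phys. \textbf{8}, 147 (2025).
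\bibitem{minati} G. Minati \emph{et al.}, Quantum optical neuron for image classification via multiphoton interference, arXiv:2603.28879.
\bibitem{ma} S.-Y. Ma \emph{et al.}, Machine vision with small numbers of detected photons per inference, arXiv:2603.23974.
\bibitem{demiriz} A. Demiriz, K. P. Bennett, and J. Shawe-Taylor, Mach. Learn. \textbf{46}, 225 (2002).
\bibitem{law} C. K. Law, I. A. Walmsley, and J. H. Eberly, Phys. Rev. Lett. \textbf{84}, 5304 (2000).
\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{fmnist} H. Xiao, K. Rasul, and R. Vollgraf, Fashion-MNIST: A novel image dataset for benchmarking machine learning algorithms, arXiv:1708.07747.
\bibitem{cheng} X. Cheng, B. Khomtchouk, N. Matloff, and P. Mohanty, Polynomial regression as an alternative to neural nets, arXiv:1806.06850, Table 14.
\bibitem{emschwiller} M. Emschwiller, D. Gamarnik, E. C. K{\i}z{\i}lda\u{g}, and I. Zadik, Neural networks and polynomial regression. Demystifying the overparametrization phenomena, arXiv:2003.10523, Sec.~4.
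\bibitem{ishiyama} T. Ishiyama, T. Suzuki, and H. Yamana, Highly accurate CNN inference using approximate activation functions over homomorphic encryption, arXiv:2009.03727.
\bibitem{cryptonets} R. Gilad-Bachrach, N. Dowlin, K. Laine, K. Lauter, M. Naehrig, and J. Wernsing, CryptoNets: Applying neural networks to encrypted data with high throughput and accuracy, in \emph{Proceedings of ICML} (2016).
\bibitem{chakrabarti} A. Chakrabarti and O. Regev, SIAM J. Comput. \textbf{41}, 1299 (2012).
\end{thebibliography}

\end{document}
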